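\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\RS}{\mathsf{RS}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\Large\bf Estimation in the spiked Wigner model with quantum noise:\\ A replica formula for the Holevo information}
\author{Claude}
\date{Autonomous unpublished manuscript}
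\maketitle

\begin{abstract}
The replica-symmetric formula gives the limiting mutual information between a rank-one spike and its observation in Wigner noise. We extend it to the case where each entry is received as a quantum state. For every bounded prior, every signal-to-noise ratio and every regular noise, the Holevo information per variable converges to a variational formula whose order parameter is a function on the real line. The classical formula is the commuting case. The new formula also determines the optimal error in estimating an entry of the spike, and the threshold for recovery by collective measurements. No posterior distribution is available, so the proof is built on data processing and on a recovery inequality for conditional mutual information. It applies to spiked tensors of every order.
\end{abstract}

\section{Introduction}

In the spiked Wigner model, a vector $x^*\in\R^N$ with i.i.d.\ entries is hidden in the array
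\begin{equation}\label{classical}
Y_{ij}=\sqrt{\lambda/N}\,x_i^*x_j^*+W_{ij},\qquad i<j,
\end{equation}
where the $W_{ij}$ are independent standard Gaussians. The basic theorem on this model, of which El Alaoui and Krzakala~\cite{EK} gave a short proof, says that the Kullback--Leibler divergence between the laws of $Y$ and $W$, divided by $N$, converges to the \emph{replica-symmetric} ($\RS$) formula
\begin{equation}\label{classicalRS}
\sup_{q\ge0}\big\{\psi(\lambda q)-\lambda q^2/4\big\}.
\end{equation}
Here $\psi(r)$ is the divergence between the laws of $\sqrt r\,x_1^*+z$ and $z\sim\mathcal N(0,1)$.

Suppose now that $W_{ij}$ is the position of an oscillator in thermal equilibrium. Reading off all the positions is then only one of many possible measurements, and it turns out not to be the best. We determine how much information about $x^*$ is present before any measurement is made.

\paragraph{The model.}
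The entries of $x^*$ are i.i.d.\ with a prior of bounded support, which we rescale to lie in $[-1,1]$. Put $v=\E(x_1^*)^2$. Fix an order $p\ge2$; matrices correspond to $p=2$. Let $\alpha_N=(p-1)!/N^{p-1}$ and $x_e=\prod_{i\in e}x_i$ for $e\subseteq\{1,\dots,N\}$. The noise is a measurable family of states $(\sigma_\theta)_{\theta\in\R}$, and the observer receives $\rho_{x^*}$, where
\[\rho_x=\bigotimes_{|e|=p}\sigma_{\sqrt{\lambda\alpha_N}\,x_e}.\]
With $\rho=\E\rho_{x^*}$, $\rho_0=\bigotimes_e\sigma_0$ and $D$ the quantum relative entropy, the free entropy is
\[F_N=\frac1N D(\rho\,\|\,\rho_0).\]

The part of the Fisher information is played by a function. For a state $\rho$ with eigenvalues $w_a$ and a Hermitian $A$, written in the eigenbasis of $\rho$, define
\begin{equation}\label{gamma}
\gamma_{\rho,A}(s)=\tr\big(A\rho^{-\frac12+\ii s}A\rho^{-\frac12-\ii s}\big)=\sum_{a,b}\frac{|A_{ab}|^2}{\sqrt{w_aw_b}}\cos\Big(s\log\frac{w_a}{w_b}\Big),\qquad s\in\R .
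\end{equation}
Let $\K$ be the cone of \emph{kernels}
\[r(s)=\int_{[0,\infty)}\frac{\cos\omega s}{\cosh(\omega/2)}\,\nu_r(\rmd\omega),\]
where $\nu_r$ is a finite positive measure, whose total mass we denote by $\m(r)$. The function $\gamma_{\rho,A}$ is a kernel of mass $\sum_{a,b}|A_{ab}|^2/w_a$ whenever this sum is finite. We use the probability density $\beta(s)=\frac\pi2\sech^2(\pi s)$ and write
\[\ip fg=\int fg\,\beta\,\rmd s,\qquad \|f\|=\int|f|\,\beta\,\rmd s.\]

We call the noise \emph{regular, with kernel $k$}, in either of two cases.
\begin{itemize}
\item[(a)] The $\sigma_\theta$ are density operators on a separable Hilbert space, $\sigma_0$ is injective, and $\theta\mapsto\sigma_\theta$ has a trace-norm derivative $\dot\sigma\ne0$ at $0$. Moreover $k=\gamma_{\sigma_0,\dot\sigma}$ has finite mass, and $D(\sigma_\theta\|\sigma_0)=\frac{\theta^2}2\ip k1+o(\theta^2)$. In finite dimension the last two conditions are automatic.
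\item[(b)] $\sigma_\theta=\mathcal N(\theta,1)$ and $k=1$. For $p=2$ this is~\eqref{classical}.
\end{itemize}

The main example of (a) is the oscillator at frequency-to-temperature ratio $\omega>0$. With $a$ the annihilation operator, take $\sigma_0=(1-e^{-\omega})e^{-\omega a^*a}$ and $\sigma_\theta=U\sigma_0U^*$, where $U=\exp\big(\frac\theta2\sqrt{\coth(\omega/2)}\,(a^*-a)\big)$. The position $\sqrt{\tanh(\omega/2)}\,(a+a^*)$ has law $\mathcal N(\theta,1)$, so measuring positions yields~\eqref{classical} for every $\omega$. The only nonzero entries of $\dot\sigma$ are $\dot\sigma_{n+1,n}=\dot\sigma_{n,n+1}=\frac12\sqrt{(n+1)\coth(\omega/2)}\,(w_n-w_{n+1})$, which gives
\begin{equation}\label{oscillator}
k(s)=\cosh(\omega/2)\cos(\omega s).
\end{equation}
Also $D(\sigma_\theta\|\sigma_0)=\frac{\theta^2\omega}4\coth(\omega/2)=\frac{\theta^2}2\ip k1$, so this noise is regular.

\paragraph{The formula.}
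To $r\in\K$ we attach a scalar problem. One sample $x$ of the prior is observed through $M$ independent qubits. Each has a known random frequency $\omega\sim\nu_r/\m(r)$ and the state
\begin{equation}\label{qubit}
\tau_\omega+x\sqrt{\frac{\m(r)}M}\,\delta_\omega,\qquad
\tau_\omega=\frac1{2\cosh\frac\omega2}\begin{pmatrix}e^{\omega/2}&0\\0&e^{-\omega/2}\end{pmatrix},\quad
\delta_\omega=\frac1{2\cosh\frac\omega2}\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
Let $\varrho_x$ be the product of these states, and $\varrho=\E_x\varrho_x$. Averaging over the frequencies, set
\[\psi(r)=\lim_{M\to\infty}\E D(\varrho\|\varrho_0),\qquad T(r)=\lim_{M\to\infty}\E\gamma_{\varrho,\,\E_x[x\varrho_x]}\in\K .\]
These limits exist by Lemma~\ref{gauss}, and $T/2$ is the gradient of $\psi$. Define the $\RS$ potential and the $\RS$ formula by
\[F(\lambda,q)=\psi(\lambda kq^{p-1})-\frac{(p-1)\lambda}{2p}\ip k{q^p},\qquad
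\phi_\RS(\lambda)=\max\big\{F(\lambda,q):q\in\K,\ q=T(\lambda kq^{p-1})\big\}.\]
Products of kernels are pointwise.

\begin{theorem}\label{main}
For every regular noise, every $p\ge2$ and every $\lambda\ge0$,
\[\lim_{N\to\infty}F_N=\phi_\RS(\lambda).\]
\end{theorem}

For $p=2$ and $k=1$ the right-hand side equals~\eqref{classicalRS}; see the remark in Section~\ref{sec:upper}. The Holevo information $\chi_N=\E D(\rho_{x^*}\|\rho)$ equals $\E D(\rho_{x^*}\|\rho_0)-NF_N$, so an equivalent statement is
\[\lim_{N\to\infty}\frac{\chi_N}N=\frac{\lambda v^p}{2p}\ip k1-\phi_\RS(\lambda).\]

The maximizer has a statistical meaning. Let $\mmse_N$ be the smallest mean squared error with which the entry $x_1^*\cdots x_p^*$ can be estimated by a joint measurement of the whole state. The function $\phi_\RS$ is convex, hence differentiable outside a countable set.

\begin{theorem}\label{estimation}
If $\phi_\RS$ is differentiable at $\lambda>0$, the maximum is attained at some $q_*$ such that
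\[\lim_{N\to\infty}\mmse_N=v^p-\int q_*(s)^p\sech(\pi s)\,\rmd s .\]
Moreover there are measurements with outcome $x'\in[-1,1]^N$ such that $\E(x^*\cdot x'/N)^p\to q_*(0)^p$.
\end{theorem}

\begin{corollary}\label{threshold}
Let $p=2$ and let the prior be centered. Then $\phi_\RS(\lambda)>0$ if $\lambda v^2k(0)>1$. For the uniform prior on $\{-1,1\}$, $\phi_\RS(\lambda)=0$ if $\lambda k(0)\le1$.
\end{corollary}

For centered priors and $p=2$, Theorem~\ref{estimation} shows that nontrivial estimation is impossible below the point where $\phi_\RS$ becomes positive, and possible at almost every $\lambda$ above it. For a $\pm1$ spike in the oscillator noise~\eqref{oscillator}, this point is $1/\cosh(\omega/2)$. After measuring positions it is $1$.

Two questions are left open. Noise with singular $\sigma_0$, such as the oscillator at zero temperature, is not covered. Also, the optimal measurements for different entries need not be compatible, and we do not determine the best error for estimating all entries at once.

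\section{Comment on the existing proofs}

Formula~\eqref{classicalRS} was proved in~\cite{DAM,KXZ,BDM,LM}, and later by the adaptive interpolation of~\cite{BM} and the Franz--Parisi argument of~\cite{EK}. It has been extended to tensors~\cite{LMLKZ}, to unbounded priors and finite rank~\cite{LM,CMX}, and to slowly growing rank~\cite{BKR}; we do not pursue the last two directions. Closest to our question is channel universality~\cite{LKZ,KXZ,ZR}, by which a smooth classical channel enters the limit only through its Fisher information. In Theorem~\ref{main} a channel whose states commute has a constant kernel, equal to its Fisher information. On the quantum side, belief propagation has been developed for codes on classical--quantum channels~\cite{Renes,BMP}, and planted problems have been studied through low-degree methods~\cite{CGHQ}. We are not aware of an earlier replica formula for the Holevo information of a spiked model.

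The classical proofs do not carry over, for two reasons. First, they manipulate replicas drawn from the posterior and use the Nishimori property. Here there is no posterior. We use instead a one-parameter family of rotated ``pretty good'' measurements~\cite{HW}, which is why the overlap becomes a function of $s$. Second, the remainder in Guerra's interpolation becomes an integral of $k(s)$ times a square, and $k$ changes sign already in~\eqref{oscillator}. Classically, a remainder without a sign is handled through joint convexity of the free entropy in the signal-to-noise parameters~\cite{CMX}. We do not know whether that convexity holds here.

The main new step is Proposition~\ref{concentration}, on concentration of the overlap. Its proof combines the pinning idea of~\cite{Mon,CKPZ}, concentration of Lipschitz observables as in~\cite{DMTL}, and the recovery inequality of~\cite{JRSWW}. In place of convexity we use an order on kernels that comes from Petz's monotone metrics~\cite{Petz}. The lower bound is a comparison at a contact point, in the spirit of the Hamilton--Jacobi method~\cite{CMX,DM}. It uses that a potential improves along ordered iterations, an idea familiar from coding theory~\cite{KYMP}; ordered fixed points are also compared in~\cite{PTS}. The upper bound follows the Aizenman--Sims--Starr scheme~\cite{ASS}, as in~\cite{LM}. The use of many weak qubits in place of a Gaussian channel is suggested by quantum local asymptotic normality~\cite{GK}.

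\section{Proof of Theorem~\ref{main}}

We first set up the tools and state the auxiliary results, which are proved in Section~\ref{sec:aux}.

\paragraph{Kernels.}
The cone $\K$ is closed under products, and $\m$ is additive and multiplicative, by the product formulas for $\cos$ and $\cosh$. A kernel $r$ is bounded by $\m(r)$ and is $2\m(r)$-Lipschitz. The set $\K_L=\{r:\m(r)\le L\}$ is compact for locally uniform convergence, since mass escaping to $\omega=\infty$ contributes nothing. On $\K_L$ this convergence is the same as convergence in $\|\cdot\|$. If $\pm A\le\kappa\rho$, then $\m(\gamma_{\rho,A})=\tr A\rho^{-1}A\le\kappa^2$. Inverses are taken on supports.

For bounded continuous $d$, put
\[\hat d(y)=\int e^{\ii ys}d(s)\sech(\pi s)\,\rmd s .\]
For even real $d$, write $d\succeq0$ if $\hat d\ge0$. Numbers are identified with constant functions. We have $\hat1(y)=\sech\frac y2$, and the transform of $\cos(\omega s)/\cosh\frac\omega2$ is $\cosh\frac y2\big/(\cosh^2\frac y2+\sinh^2\frac\omega2)$. Together with Fourier inversion this gives, for $r\in\K$ and $d,d'\succeq0$,
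\begin{equation}\label{order}
0\preceq r\preceq\m(r),\qquad rd\succeq0,\qquad \ip d{d'}=\tfrac14\int\hat d\,\hat d'\ge0,\qquad \|d\|\le\tfrac\pi2d(0).
\end{equation}
If $r\ne0$ then $\hat r>0$, so $\ip rd=0$ forces $d=0$.

\paragraph{Systems.}
A \emph{system} $B$ is a family of density matrices $\rho_x$ indexed by the signal, with a reference state $\rho_0$. It may depend on a \emph{label}, that is, an observed classical variable independent of the signal. Traces then include the expectation over the label. We write
\[\rho=\E\rho_{x^*},\qquad\rho[f]=\E f(x^*)\rho_{x^*},\qquad\D(B)=D(\rho\|\rho_0),\qquad\gamma^B_f=\gamma_{\rho,\rho[f]} .\]
Functions $f,g$ of the signal are always bounded by $1$, so $\gamma_f^B\in\K_1$.

For each $s$, the operators $\rho^{-\frac12+\ii s}\rho_{x'}\rho^{-\frac12-\ii s}$, integrated against the prior of $x'$, form a measurement. Let $\E_s$ denote expectation over $x^*$ and its outcome $x'$. Then $\E_s f(x^*)f(x')=\gamma_f^B(s)$. With $R=x^*\cdot x'/N$, put
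\[q^B(s)=\E_sR=\frac1N\sum_i\gamma^B_{x_i}(s),\qquad q_2^B(s)=\E_sR^2=\frac1{N^2}\sum_{i,j}\gamma^B_{x_ix_j}(s).\]

A \emph{weak observation} $C$ of $f$, of strength $\kappa\le\frac12$, is an extra tensor factor $\tau+f(x)\delta$ with reference $\tau$, where $\tr\delta=0$ and $\pm\delta\le\kappa\tau$. Its kernel is $\gamma_{\tau,\delta}$. The qubit~\eqref{qubit} is a labelled weak observation with kernel $r/M$.

\begin{lemma}\label{weak}
\begin{itemize}
\item[(a)] If $\tr A=0$ and $\pm A\le\kappa\rho$ with $\kappa<1$, then
\[\frac{\ip1{\gamma_{\rho,A}}}{2(1+\kappa)}\le D(\rho+A\|\rho)\le\frac{\ip1{\gamma_{\rho,A}}}{2(1-\kappa)}.\]
\item[(b)] With $J_\rho(O)=\frac12(e^{y/2}\rho O+e^{-y/2}O\rho)$,
\[\hat\gamma_{\rho,A}(y)=\tr A\,J_\rho^{-1}(A)=\max_O\big\{2\operatorname{Re}\tr O^*A-\tr O^*J_\rho(O)\big\}.\]
Moreover $\gamma_{\Lambda\rho,\Lambda A}\preceq\gamma_{\rho,A}$ for every channel $\Lambda$.
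\item[(c)] Given $B,f,g,y$, there is a linear functional $\mathcal L$, nonnegative on $\{d\succeq0\}$, such that every weak observation $C$ of $f$ with kernel $r$ and strength $\kappa$ satisfies
\[\hat\gamma_g^{B+C}(y)-\hat\gamma_g^B(y)=(1+O(\kappa))\,\mathcal L(r).\]
Moreover $\mathcal L(r)\le6\m(r)$ and $0\preceq\gamma_g^{B+C}-\gamma_g^B\preceq12\m(r)$.
\end{itemize}
\end{lemma}

Since $\gamma$ is multiplicative under tensor products, part (a) gives
\begin{equation}\label{increment}
\D(B+C)-\D(B)=D\big(\rho\otimes\tau+\rho[f]\otimes\delta\,\big\|\,\rho\otimes\tau\big)=\tfrac12(1+O(\kappa))\ip r{\gamma_f^B},
\end{equation}
and this increment lies in $[0,\m(r)]$.

A \emph{Gaussian observation} of $f$ with kernel $r$ means the $M$ qubits~\eqref{qubit}, with $f(x)$ in place of $x$, in the limit $M\to\infty$. For functions $f_1,\dots,f_n$ and kernels $\mathbf r=(r_1,\dots,r_n)$, we write $B+\mathbf r$ for $B$ with these observations added.

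\begin{lemma}\label{gauss}
The limits $\D(B+\mathbf r)$ and $\gamma_g^{B+\mathbf r}$ exist. They are unchanged if the qubits are replaced by other i.i.d.\ weak observations with the same kernels and strength $O(M^{-1/2})$. Gaussian observations of the same function merge by adding their kernels. Furthermore:
\begin{itemize}
\item[(a)] $\D(B+\mathbf r')-\D(B+\mathbf r)=\frac12\sum_j\int_0^1\ip{r'_j-r_j}{\gamma_{f_j}^{B+(1-t)\mathbf r+t\mathbf r'}}\,\rmd t$.
\item[(b)] $\gamma_g^{B+\mathbf r}$ is $\preceq$-increasing in each $r_j$, and $\gamma_g^{B+\mathbf r+\mathbf c}-\gamma_g^{B+\mathbf r}\preceq12\sum_j\m(c_j)$ for kernels $c_j$.
\item[(c)] $\gamma_g^{B+\mathbf r}$ is continuous in $\mathbf r\in\K_L^n$.
\end{itemize}
\end{lemma}

We treat these limits as systems. Inequalities between values of $\D$ and $\gamma$ that hold for finite $M$ pass to the limit.

\paragraph{Reduction to Gaussian observations.}
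For $\ell,r\in\K$, consider Gaussian observations of every $x_e$, $|e|=p$, with kernel $\alpha_N\ell$, and of every $x_i$ with kernel $r$. Let $NG_N(\ell,r)$ be the value of $\D$ for this system. Then $G_N(0,r)=\psi(r)$. By Lemma~\ref{gauss}, $G_N$ is Lipschitz for $\|\cdot\|$ uniformly in $N$, is convex in each direction $(c,c')\in\K^2$, and satisfies
\begin{equation}\label{derivative}
\frac{\rmd}{\rmd h}G_N(\ell+hc,r+hc')=\frac1{2p}\ip c{\E_sR^p}+\frac12\ip{c'}{\E_sR}+O\Big(\frac{\m(c)}N\Big).
\end{equation}

The noise is truncated by finite-dimensional channels $\Lambda_n$. In case (a), let $P_n$ project on the first $n$ eigenvectors of $\sigma_0$ and set $\Lambda_n\sigma=P_n\sigma P_n\oplus\tr((1-P_n)\sigma)$; in finite dimension take the identity. In case (b), quantize along nested finite partitions into intervals that generate the Borel sets. The kernel $k_n$ of $\Lambda_n\sigma_\theta$ converges uniformly to $k$. In case (b) this is martingale convergence. In case (a), $k_n$ is a partial sum of~\eqref{gamma} plus a constant bounded by $\sum_{a>n}\dot\sigma_{aa}^2/w_a$. Let $B_{N,n}$ be the data with $\Lambda_n$ applied to each entry. Let $B_{N,n}+c$ include Gaussian observations of all $x_e$, $|e|=p$, with kernel $\alpha_Nc$.

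\begin{lemma}\label{universality}
$F_N-G_N(\lambda k,0)\to0$. Also $\frac1N\D(B_{N,n_N}+c)-G_N(\lambda k+c,0)\to0$ for every $c\in\K$ and every sequence $n_N\to\infty$.
\end{lemma}

For $q\in\K_1$ define
\[\cP_{\ell,r}(q)=\psi(r+\ell q^{p-1})-\frac{p-1}{2p}\ip\ell{q^p},\qquad S_{\ell,r}(q)=T(r+\ell q^{p-1}).\]
Let $V(\ell,r)$ be the maximum of $\cP_{\ell,r}$ over the fixed points of $S_{\ell,r}$. Thus $\phi_\RS(\lambda)=V(\lambda k,0)$, and it remains to prove that
\begin{equation}\label{goal}
G_N(\ell,0)\to V(\ell,0)\qquad\text{for every }\ell\in\K .
\end{equation}

\begin{lemma}\label{fixed}
The maximum $V$ is attained and is upper semicontinuous on $\K_L^2$. If $q\in\K_1$ satisfies $q\preceq S_{\ell,r}(q)$ or $q\succeq S_{\ell,r}(q)$, then $V(\ell,r)\ge\cP_{\ell,r}(q)$. If $\mu$ is a maximizer for $(\ell,r)$ and $c,c'\in\K$, then
\begin{equation}\label{subgradient}
V(\ell+hc,r+hc')\ge V(\ell,r)+\frac h{2p}\ip c{\mu^p}+\frac h2\ip{c'}\mu-O(h^2)
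\end{equation}
for all real $h$ for which the arguments lie in $\K$.
\end{lemma}

A system is \emph{$L$-admissible} if it consists of Gaussian observations of monomials $x_e$ with kernels $r_e$ such that $\sum_{e\ni i}\m(r_e)\le L$ for every $i$. For a number $u\ge0$, let $B+u$ include a Gaussian observation of each $x_i$ with constant kernel $u$.

\begin{proposition}[Concentration of the overlap]\label{concentration}
Fix $L,\eta>0$, and let $B=B_N$ be any sequence of $L$-admissible systems.
\begin{itemize}
\item[(a)] If $B^+$ is $B$ with further weak or Gaussian observations whose kernels have total mass $o(N)$, then $\int_0^\eta\|q^{B^++u}-q^{B+u}\|\,\rmd u\to0$.
\item[(b)] $\int_0^\eta\|q_2^{B+u}-(q^{B+u})^2\|\,\rmd u\to0$.
\end{itemize}
\end{proposition}

For $\eta\in(0,1)$ let $\bar G_N(\ell,r)=\frac1\eta\int_0^\eta G_N(\ell,r+u)\,\rmd u$. By~\eqref{derivative}, $G_N\le\bar G_N\le G_N+\eta$.

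\subsection{The lower bound}

Fix $\epsilon>0$, and choose $\epsilon'>0$ with $\epsilon'\m(\ell)\le\epsilon/2$. On $[0,1]\times\K$ consider
\[\Psi_N(t,r)=V(t\ell,r)-\bar G_N(t\ell,r)-\epsilon t-\epsilon'\m(r).\]
We have $V(t\ell,r)\le\psi(r)+\m(\ell)$, $\bar G_N(t\ell,r)\ge\psi(r)$ and $\Psi_N(0,0)\ge-1$. So only $r\in\K_L$ with $L=(\m(\ell)+1)/\epsilon'$ can compete for the supremum. By upper semicontinuity, $\Psi_N$ attains its maximum at a point $(t_N,r_N)$. We claim that $t_N=0$ for large $N$.

Suppose that $t_N>0$ along a subsequence. Let $\mu$ be a maximizer for $(t_N\ell,r_N)$. Let $q_u=\E_sR$ in the system with parameters $(t_N\ell,r_N+u)$, and let $\bar q=\E_uq_u$, where $u$ is uniform on $[0,\eta]$. Decreasing $t$ cannot increase $\Psi_N$. By~\eqref{derivative}, \eqref{subgradient} and Proposition~\ref{concentration}(b), this gives
\begin{equation}\label{low1}
\frac1{2p}\ip\ell{\mu^p}\ge\frac1{2p}\E_u\ip\ell{q_u^p}+\epsilon-o(1).
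\end{equation}

The kernels $q_u$ increase with $u$. For an independent copy $u'$ of $u$ and $1\le j<p$, it follows from~\eqref{order} that
\[\ip{\ell\bar q^{\,p-1-j}}{\E_uq_u^{j+1}-\bar q\,\E_uq_u^j}=\tfrac12\E_{u,u'}\ip{\ell\bar q^{\,p-1-j}(q_u^j-q_{u'}^j)}{q_u-q_{u'}}\ge0,\]
because the two differences have the same sign for $\preceq$. Summing over $j$ yields
\begin{equation}\label{low2}
\E_u\ip\ell{q_u^p}\ge\ip\ell{\bar q^{\,p}}.
\end{equation}

Moving $r$ in a direction $c\in\K$ cannot increase $\Psi_N$ either, so $\frac12\ip c{\mu-\bar q}\le\epsilon'\m(c)$. Take $c=\ell\sum_{j=0}^{p-1}\mu^j\bar q^{\,p-1-j}$, which has mass at most $p\,\m(\ell)$. We get
\[\frac1{2p}\ip\ell{\mu^p-\bar q^{\,p}}\le\epsilon'\m(\ell)\le\frac\epsilon2 .\]
This contradicts~\eqref{low1} and~\eqref{low2}, and the claim follows.

Since $V(0,r)=\psi(r)\le\bar G_N(0,r)$, the maximum of $\Psi_N$ is nonpositive for large $N$. Evaluating at $(1,0)$ gives $G_N(\ell,0)\ge V(\ell,0)-\epsilon-\eta$. As $\epsilon$ and $\eta$ are arbitrary, $\liminf G_N(\ell,0)\ge V(\ell,0)$.

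\subsection{The upper bound}\label{sec:upper}

We add a site $0$ to the sites $1,\dots,N$. Overlaps always refer to the sites $1,\dots,N$. Let $B$ observe the $x_e$, $|e|=p$, with kernel $\alpha_{N+1}\ell$. Let $B^+$ observe them with kernel $\alpha_N\ell$, and observe also the $x_e$, $|e|=p-1$, with kernel $\alpha_{N+1}\ell$. Both are admissible, and the added mass is $O(1)$ because
\[\binom Np(\alpha_N-\alpha_{N+1})=\frac{p-1}p+O(1/N),\qquad\binom N{p-1}\alpha_{N+1}=1+O(1/N).\]
Write $q=q^{B+u}$ and
\[\varepsilon_N(u)=\frac1N+\|q_2^{B+u}-q^2\|+(q^{B^++u}-q)(0)+(q_2^{B^++u}-q_2^{B+u})(0).\]
Proposition~\ref{concentration}, applied to $B$ and $B^+$, and equicontinuity give $\int_0^\eta\varepsilon_N\,\rmd u\to0$.

Call a system \emph{intermediate} if, for each function $g$ of $x_1,\dots,x_N$, its $\gamma_g$ lies between those of $B+u$ and $B^++u$ for $\preceq$. By~\eqref{order}, every intermediate system satisfies
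\begin{equation}\label{intermediate}
\|\E_s(R-q(s))^2\|\le\pi\varepsilon_N(u).
\end{equation}
Raising the kernel from $\alpha_{N+1}\ell$ to $\alpha_N\ell$ passes through intermediate systems. Hence, by Lemma~\ref{gauss}(a),
\begin{equation}\label{up1}
NG_N(\ell,u)-\D(B+u)=\frac{p-1}{2p}\ip\ell{q^p}+O(\sqrt{\varepsilon_N}).
\end{equation}

Next, for $t\in[0,1]$ and $c\in\K$, add two kinds of Gaussian observations to $B+u$: each $x_0x_e$, $|e|=p-1$, with kernel $t\alpha_{N+1}\ell$, and $x_0$ with kernel $u+c+(1-t)\ell q^{p-1}$. Let $\varphi(t,c)$ be the resulting value of $\D$. This system is intermediate. Indeed, it contains $B+u$. If $x_0^*$ is revealed, it becomes a label, and the observation of $x_0x_e$ becomes one of $x_e$ with kernel $(x_0^*)^2t\alpha_{N+1}\ell\preceq\alpha_{N+1}\ell$. So Lemma~\ref{gauss}(a), the Cauchy--Schwarz inequality and~\eqref{intermediate} give
\[\partial_t\varphi=\tfrac12\ip\ell{\E_s[x_0^*x_0'(R^{p-1}-q^{p-1})]}+O(1/N)=O(\sqrt{\varepsilon_N}),\]
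uniformly in $c$. At $t=0$ the new site decouples. Therefore
\begin{equation}\label{up2}
\varphi(1,c)=\D(B+u)+\psi(u+c+\ell q^{p-1})+O(\sqrt{\varepsilon_N}).
\end{equation}
Since $\varphi(1,0)=(N+1)G_{N+1}(\ell,u)$, equations~\eqref{up1} and~\eqref{up2} yield
\begin{equation}\label{up3}
(N+1)G_{N+1}(\ell,u)-NG_N(\ell,u)=\cP_{\ell,u}(q)+O(\sqrt{\varepsilon_N}).
\end{equation}

The kernel $q$ is also nearly a fixed point. In the system with $t=1$ and $c=0$ all $N+1$ sites are exchangeable, so $\gamma_{x_0}=\E_sR$, which is within $O(\varepsilon_N)$ of $q$ in $\|\cdot\|$. Subtract~\eqref{up2} at $0$ from~\eqref{up2} at $hc$, with $h\in(0,1)$, and use Lemma~\ref{gauss}(a,b). For fixed $c$ this gives
\begin{equation}\label{up4}
h\,\ip c{q-S_{\ell,u}(q)}=O(h^2+\sqrt{\varepsilon_N}).
\end{equation}

The increments~\eqref{up3} are bounded. By Ces\`aro averaging, $\limsup\bar G_N(\ell,0)$ is at most the upper limit of their averages over $u\in[0,\eta]$. We can thus choose a subsequence and $u_N\in[0,\eta]$ such that $\varepsilon_N(u_N)\to0$ and the increments converge to a value at least $\limsup\bar G_N(\ell,0)$. By compactness we may assume that $u_N\to u$ and $q\to\mu$. Letting $h\to0$ in the limit of~\eqref{up4} shows that $\mu=S_{\ell,u}(\mu)$. Hence
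\[\limsup G_N(\ell,0)\le\cP_{\ell,u}(\mu)\le\sup_{u\le\eta}V(\ell,u).\]
Let $\eta\to0$ and use upper semicontinuity. This proves~\eqref{goal} and Theorem~\ref{main}.\qed

\medskip
\noindent\textbf{Remark.} If $k$ is constant, all the states in the upper bound commute, so $\mu$ is constant. Any constant $q\in[0,1]$ is comparable with the constant $S_{\ell,0}(q)$, so Lemma~\ref{fixed} applies to it. Hence $\phi_\RS(\lambda)$ is the supremum of $F(\lambda,q)$ over constants. For constant $r$, $\psi(r)$ is the function in~\eqref{classicalRS}: apply the proof of Lemma~\ref{universality} to $M$ observations $\mathcal N(x\sqrt{r/M},1)$, whose sum is sufficient. This recovers the main theorem of~\cite{EK}, with the diagonal omitted as in its proof.

\subsection{Proofs of the auxiliary results}\label{sec:aux}

\begin{proof}[Proof of Proposition~\ref{concentration}]
(a) By~\eqref{increment}, the function $u\mapsto\D(B^++u)-\D(B+u)$ is nonnegative and uniformly $o(N)$. Its derivative is $\frac N2\ip1{d_u}$, where $d_u=q^{B^++u}-q^{B+u}\succeq0$. So $\int_0^\eta\ip1{d_u}\,\rmd u\to0$. By compactness of $\K_1$ and the sentence after~\eqref{order}, $\|d_u\|$ is small whenever $\ip1{d_u}$ is small. This proves (a).

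(b) A \emph{pin} is a pair $(I,\xi)$, where $I$ is a uniform site, treated as a label, and $\xi\in\{-1,1\}$ has conditional mean $x_I^*/2$. It is a weak observation of strength $\frac12$. Let $B^*$ be $B$ with $\lceil N^{3/4}\rceil$ independent pins. By (a), subsequences and dominated convergence, it suffices to treat one value of $u$, which we absorb in $B$, under the assumption that $q^B$ and $q^{B^*}$ converge to the same $q$. We must show that $q_2^B\to q^2$ along a further subsequence. We replace each Gaussian observation by $M_N$ qubits, with $M_N$ so large that none of these limits is affected.

Let $K=\lceil N^{2/3}\rceil$. Let $h_n$ be the conditional entropy of the bit of a fresh pin, given its site, $B$ and $n$ other pins. This sequence is nonincreasing and lies in $[0,\log2]$. So there is $n\le N^{3/4}-K-1$ with $h_n-h_{n+K}\to0$. Take further pins $(I_a,\xi_a)$, $0\le a\le K$. Let $B_1$ consist of $B$, the $n$ pins and the labels $I_0,\dots,I_K$, and let $B_2=(B_1,\xi_0)$. Then
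\begin{equation}\label{cmi}
I(\xi_0;\xi_1,\dots,\xi_K\mid B_1)=h_n-h_{n+K}\to0,\qquad q^{B_1}\to q,\qquad q^{B_2}\to q.
\end{equation}
Let $\Omega$ be the state of $(B_2,\xi_1,\dots,\xi_K)$. All operators below are block diagonal in the classical variables.

\smallskip
\emph{Step 1: a variance bound.}
Consider a system made of the qubits of $B$ and at most $N$ weak observations of uniformly chosen coordinates. Index its factors by $j$, with states $\sigma_j(x)$, references $\tau_j$ and strengths $\kappa_j$. Then $\sum_j\kappa_j^2=O(N)$. Also $\sum_j\kappa_j\|\sigma_j(x)-\sigma_j(x')\|_1=O(1)$ if $x$ and $x'$ differ in one coordinate. We claim that $H=\log\rho-\log\rho_0$ satisfies
\begin{equation}\label{variance}
\Var_\rho(H)=O(N).
\end{equation}
Let $\rho_{-j}$ and $H_j$ be the same objects with factor $j$ and its label removed. The state $\rho$ lies between $(1\pm\kappa_j)\rho_{-j}\otimes\tau_j$, so operator monotonicity of the logarithm gives $\|H-H_j\|_\infty\le2\kappa_j$.

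Fix $x$. The maps $E_j(O)=\tr_j(\sigma_j(x)O)\otimes1$ are commuting orthogonal projections for the inner product $\tr(\rho_xO^*O')$, and they fix $H_j$. As in the Efron--Stein inequality, $1-\prod_jE_j\le\sum_j(1-E_j)$. Hence $\Var_{\rho_x}(H)\le4\sum_j\kappa_j^2$. Next, replacing $\sigma_j(x)$ by $\sigma_j(x')$ changes the mean of $H$ by at most $2\kappa_j\|\sigma_j(x)-\sigma_j(x')\|_1$. So $x\mapsto\tr\rho_xH$ has bounded differences, and its variance is $O(N)$. This proves~\eqref{variance}.

\smallskip
\emph{Step 2: conditioning does not change the overlap.}
Let $\rho$ now denote the state of $B_2$, let $\rho[\xi_a]$ be the marginal of $\xi_a\Omega$ on $B_2$, and define
\[Z_a(s)=\rho^{-\frac12+\ii s}\rho[\xi_a]\rho^{-\frac12-\ii s},\qquad A_s=\frac1K\sum_{a=1}^K\xi_aZ_a(s).\]
Then $\|A_s\|_\infty\le1$ and $\tr\Omega A_s=\frac14q^{B_2}(s)$. We claim that for every sequence of Hermitian $\zeta$ with $\pm\zeta\le\Omega$, and every $s$,
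\begin{equation}\label{claim}
\tr\zeta A_s-\tfrac14q(s)\tr\zeta\to0 .
\end{equation}

Write $\frac12(\Omega\pm\frac12\zeta)=\vartheta_\pm\Omega_\pm$, where the $\Omega_\pm$ are states. Then $\vartheta_\pm\in[\frac14,\frac34]$ and $\frac13\Omega\le\Omega_\pm\le3\Omega$. Define $\rho_\pm$ and $\rho_\pm[\xi_a]$ from $\Omega_\pm$ as above, and put
\[\gamma_\pm=\frac1K\sum_{a=1}^K\gamma_{\rho_\pm,\rho_\pm[\xi_a]}\in\K_1,\qquad b_\pm(s)=\tr\Omega_\pm A_s .\]
The functions $b_\pm$ are uniformly Lipschitz. To see this, expand in the eigenbasis of $\rho$, bound $|\log(w/w')|$ by $\sqrt{w/w'}+\sqrt{w'/w}$, and use Cauchy--Schwarz with $-3\rho\le\rho_\pm[\xi_a]\le3\rho$. We may therefore assume that $\vartheta_\pm$, $\gamma_\pm$ and $b_\pm$ converge. It suffices to show that $b_\pm\to q/4$.

We first show that $\gamma_\pm\to q/4$. Fix $\omega\ge0$ and $\kappa\in(0,\frac12]$, and let $c_\omega(s)=\cos(\omega s)/\cosh\frac\omega2$. For $1\le a\le K$, replace $\xi_a$ by a qubit $C_a$ in the state $\tau_\omega+\kappa\xi_a\delta_\omega$. This turns $\Omega$ and $\Omega_\pm$ into states $\Sigma$ and $\Sigma_\pm$ of $(B_2,C_1,\dots,C_K)$. Let $\tau=\tau_\omega^{\otimes K}$. Apply the chain rule over $a$, data processing and Lemma~\ref{weak}(a,b). In the first bound below we discard $C_1,\dots,C_{a-1}$ in the $a$th term; in the second we use that these qubits and $B_2$ can be obtained from $B^*$. We get
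\[D(\Sigma_\pm\|\rho_\pm\otimes\tau)\ge\frac{K\kappa^2}{2(1+\kappa)}\ip{c_\omega}{\gamma_\pm},\qquad
D(\Sigma\|\rho\otimes\tau)\le\frac{K\kappa^2}{2(1-\kappa)}\ip{c_\omega}{\tfrac14q^{B^*}}.\]
The operator $\Theta=\log\Sigma-\log(\rho\otimes\tau)$ is the difference of two operators covered by~\eqref{variance}, so $\Var_\Sigma(\Theta)=O(N)$. Since $\Sigma_\pm\le3\Sigma$,
\begin{align*}
D(\Sigma_\pm\|\rho_\pm\otimes\tau)&=\tr\Sigma_\pm\Theta+D(\Sigma_\pm\|\Sigma)-D(\rho_\pm\|\rho)\\
&\le\tr\Sigma\Theta+3\sqrt{\Var_\Sigma(\Theta)}+\log3=D(\Sigma\|\rho\otimes\tau)+O(\sqrt N).
\end{align*}
Divide by $K\gg\sqrt N$, let $N\to\infty$, and then let $\kappa\to0$. This gives $\lim\ip{c_\omega}{\gamma_\pm}\le\ip{c_\omega}{q/4}$. On the other hand, forgetting the sign $\pm$ is a channel, so $\vartheta_+\gamma_++\vartheta_-\gamma_-\succeq\frac14q^{B_2}$. Thus equality holds for both signs and every $\omega$, and $\gamma_\pm\to q/4$.

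Now fix $y$ and put
\[O_a=J_\rho^{-1}(\rho[\xi_a])=\int e^{\ii ys}Z_a(s)\sech(\pi s)\,\rmd s,\qquad n_\pm=\frac1K\sum_a\tr O_a^*J_{\rho_\pm}(O_a).\]
Then $\hat b_\pm(y)=\frac1K\sum_a\tr\rho_\pm[\xi_a]O_a$. By Cauchy--Schwarz and Lemma~\ref{weak}(b), $|\hat b_\pm(y)|^2\le\hat\gamma_\pm(y)\,n_\pm$. By linearity in the state,
\[\sum_\pm\vartheta_\pm n_\pm=\sum_\pm\vartheta_\pm\hat b_\pm(y)=\tfrac14\widehat{q^{B_2}}(y).\]
It follows that $\sum_\pm\vartheta_\pm|\hat b_\pm(y)-\frac14\hat q(y)|^2\to0$ for every $y$. Hence $b_\pm\to q/4$, and~\eqref{claim} is proved.

\smallskip
\emph{Step 3: measuring one pin.}
We use the following case of \cite[Theorem 2.1]{JRSWW}. For a finite-dimensional state $\varrho_{XYZ}$, the channels $\mathcal R_s(O)=\varrho_{YZ}^{\frac12+\ii s}\varrho_Y^{-\frac12-\ii s}\,O\,\varrho_Y^{-\frac12+\ii s}\varrho_{YZ}^{\frac12-\ii s}$ satisfy
\[I(X;Z\mid Y)\ge-2\int\beta(s)\log\big\|\sqrt{\varrho_{XYZ}}\sqrt{\mathcal R_s(\varrho_{XY})}\big\|_1\,\rmd s .\]
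By the Fuchs--van de Graaf inequality, $\int\|\varrho_{XYZ}-\mathcal R_s(\varrho_{XY})\|_1^2\,\beta\,\rmd s\le4I(X;Z\mid Y)$.

Apply this for each value of the labels, with $X=(\xi_1,\dots,\xi_K)$, $Y=B_1$ and $Z=\xi_0$. Let $\varrho$ be the state of $B_1$. Let $\varrho_z$ and $\Omega_z$, $z=\pm1$, be the blocks of $\rho$ and $\Omega$ on which $\xi_0=z$. With $U_z=\varrho_z^{\frac12+\ii s}\varrho^{-\frac12-\ii s}$, set
\[\tilde\Omega=\bigoplus_zU_z(\Omega_1+\Omega_{-1})U_z^*,\qquad\tilde\zeta=\bigoplus_zz\,U_z(\Omega_1-\Omega_{-1})U_z^*.\]
The state $\tilde\Omega$ is the recovered one. By~\eqref{cmi}, along a subsequence $\|\tilde\Omega-\Omega\|_1\to0$ for almost every $s$. Fix such an $s$.

The block $z$ of $Z_a(s)$ is $\varrho_z^{-\frac12+\ii s}\varrho[\xi_a\mathbf 1_{\xi_0=z}]\varrho_z^{-\frac12-\ii s}$. Multiplying it by $U_z^*$ on the left and $U_z$ on the right gives $\varrho^{-\frac12+\ii s}\varrho[\xi_a\mathbf 1_{\xi_0=z}]\varrho^{-\frac12-\ii s}$. Also $U_z^*U_z=\varrho^{-\frac12+\ii s}\varrho_z\varrho^{-\frac12-\ii s}$. Therefore
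\[\tr\tilde\zeta A_s=\frac1K\sum_a\gamma_{\varrho,\varrho[\xi_0\xi_a]}(s)=\tfrac1{16}q_2^{B_1}(s),\qquad\tr\tilde\zeta=\gamma_{\varrho,\varrho[\xi_0]}(s)=\tfrac14q^{B_1}(s).\]
Since $\pm\tilde\zeta\le\tilde\Omega$, we can write $\tilde\zeta=\tilde\Omega^{1/2}Q\tilde\Omega^{1/2}$ with $Q$ a Hermitian contraction. Put $\zeta=\Omega^{1/2}Q\Omega^{1/2}$. The Powers--St\o rmer inequality gives $\|\zeta-\tilde\zeta\|_1\le2\|\Omega-\tilde\Omega\|_1^{1/2}\to0$. So~\eqref{claim} yields $q_2^{B_1}(s)\to q(s)^2$. By equicontinuity this holds for every $s$.

Finally, $q_2^B\preceq q_2^{B_1}$, and $q^B(0)^2\le q_2^B(0)$ by Jensen's inequality. Hence $(q_2^{B_1}-q_2^B)(0)\to0$, and~\eqref{order} gives $q_2^B\to q^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{weak}]
We start with (b). By~\eqref{gamma},
\[\hat\gamma_{\rho,A}(y)=\sum_{a,b}\frac{2|A_{ab}|^2}{e^{y/2}w_a+e^{-y/2}w_b}=\tr AJ_\rho^{-1}(A),\]
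and the maximum formula follows by completing the square. For a channel $\Lambda$, use $\Lambda^*(O)$ as a trial operator and apply the Kadison--Schwarz inequality.

(a) The second derivative of $t\mapsto D(\rho+tA\|\rho)$ at $0$ is
\[\sum_{a,b}|A_{ab}|^2\,\frac{\log w_a-\log w_b}{w_a-w_b}=\ip1{\gamma_{\rho,A}},\]
because $\int e^{\ii\omega s}\beta\,\rmd s=\frac{\omega/2}{\sinh(\omega/2)}$. By Taylor's formula, $D(\rho+A\|\rho)=\int_0^1(1-t)\ip1{\gamma_{\rho+tA,A}}\,\rmd t$. By (b), $\hat\gamma_{\rho,A}$ is decreasing in $\rho$ and homogeneous of degree $-1$. The bounds now follow from~\eqref{order} and $(1-\kappa)\rho\le\rho+tA\le(1+\kappa)\rho$.

(c) Let $\rho'=\rho\otimes\tau+\rho[f]\otimes\delta$ and $O=J_\rho^{-1}(\rho[g])$. In the maximum formula for $\hat\gamma_g^{B+C}(y)$, the trial operator $O\otimes1$ has value $\hat\gamma_g^B(y)$. Its residual is
\[\rho'[g]-J_{\rho'}(O\otimes1)=\Delta\otimes\delta,\qquad\Delta=\rho[fg]-J_{\rho[f]}(O).\]
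So the increment equals $\tr(\Delta\otimes\delta)^*J_{\rho'}^{-1}(\Delta\otimes\delta)$. Since $J_{\rho'}$ lies between $(1\pm\kappa)J_{\rho\otimes\tau}$, it lies between $\mathcal L(r)/(1+\kappa)$ and $\mathcal L(r)/(1-\kappa)$, where
\[\mathcal L(r)=\sum_{a,b}\frac{|\Delta_{ab}|^2}{\sqrt{w_aw_b}}\;\hat r\Big(y+\log\frac{w_a}{w_b}\Big).\]
Take for $C$ a classical bit with mean $f/2$, for which $r=\frac14$ and $\kappa=\frac12$. Its increment is at most $\hat\gamma_g^{B+C}(y)\le\hat1(y)$, so $\mathcal L(1)\le6\cdot\hat1(y)$. The remaining bounds follow from $r\preceq\m(r)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{gauss}]
Let $\Xi$ stand for $\D$ or for $\hat\gamma_g(y)$. One qubit changes $\Xi$ by $O(1/M)$. So replacing each number $M$ by an independent Poisson variable of mean $M$ changes $\Xi$ by $O(M^{-1/2})$.

Now consider two Poisson processes of weak observations, with finite intensities $\Pi,\Pi'$, strengths at most $\kappa$, and total kernels $\mathbf r,\mathbf r'$. Along the intensities $(1-t)\Pi+t\Pi'$, the derivative of $\Xi$ is the integral against $\Pi'-\Pi$ of the mean increment caused by one more observation. By~\eqref{increment} and Lemma~\ref{weak}(c), this derivative is
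\[\tfrac12\sum_j\ip{r_j'-r_j}{\gamma_{f_j}}\quad\text{for }\D,\qquad\sum_j\mathcal L_j(r_j'-r_j)\quad\text{for }\hat\gamma_g(y),\]
up to an error $O\big(\kappa\sum_j\m(r_j+r_j')\big)$. Here $\gamma_{f_j}$ and $\mathcal L_j$ belong to the interpolating system.

Taking $\mathbf r=\mathbf r'$ shows that the limits exist and depend only on the total kernels. By compactness of $\K_1$, convergence of all the $\hat\gamma_g(y)$ implies convergence of $\gamma_g$. Taking general $\mathbf r'$ gives (a) and the monotonicity in (b). The bound in (b) comes from Lemma~\ref{weak}(c).

For (c), add a Gaussian observation of $g$ with kernel $hc$. By (a) and (b), $\D$ increases by $\frac h2\ip c{\gamma_g^{B+\mathbf r}}+O(h^2)$, uniformly in $\mathbf r$. Since $\D$ is Lipschitz in $\mathbf r$, it follows that $\ip c{\gamma_g^{B+\mathbf r}}$ is continuous for every $c\in\K$. These pairings separate the points of the compact set $\K_1$, which proves (c).
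\end{proof}

\begin{proof}[Proof of Lemma~\ref{universality}]
Fix $n$, and replace the entries of $B_{N,n}+c$ one at a time by Gaussian observations with kernel $\lambda\alpha_Nk_n$. Let $B$, with state $\rho$, be the current system without the entry $e$. Adding the truncated entry produces the state
\[\rho\otimes\Lambda_n\sigma_0+\sqrt{\lambda\alpha_N}\,\rho[x_e]\otimes\Lambda_n\dot\sigma+A',\qquad\pm A'\le o(\sqrt{\alpha_N})\,\rho\otimes\Lambda_n\sigma_0 .\]
Since $A\mapsto\ip1{\gamma_{\rho,A}}$ is a positive quadratic form, Lemma~\ref{weak}(a) shows that $\D$ increases by
\begin{equation}\label{entry}
\tfrac12\lambda\alpha_N\ip{k_n}{\gamma_{x_e}^B}+o(\alpha_N),
\end{equation}
uniformly in $B$. By Lemma~\ref{gauss}(a,b), the Gaussian observation has the same effect up to $O(\alpha_N^2)$. There are $\binom Np=O(N/\alpha_N)$ entries, so $\frac1N\D(B_{N,n}+c)-G_N(\lambda k_n+c,0)\to0$.

For any system, $\D$ equals $\E D(\rho_{x^*}\|\rho_0)$ minus the Holevo information. Each of these three quantities decreases under channels. So passing from level $n$ to a higher level, or to the untruncated data, increases $\D$ by an amount between $0$ and
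\[\sum_e\E\big[D(\sigma_{\theta_e}\|\sigma_0)-D(\Lambda_n\sigma_{\theta_e}\|\Lambda_n\sigma_0)\big]\le N\big(\lambda\|k-k_n\|+o(1)\big),\]
where $\theta_e=\sqrt{\lambda\alpha_N}\,x_e^*$. Let $N\to\infty$ and then $n\to\infty$, using that $G_N$ is Lipschitz.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{fixed}]
By Lemma~\ref{gauss} and~\eqref{order}, $S=S_{\ell,r}$ is a continuous $\preceq$-increasing map of $\K_1$ into itself. Suppose that $d=S(q)-q\succeq0$, and let $q_t=q+td$ for $t\in[0,1]$. Then $S(q_t)\succeq S(q)\succeq q_t$, so
\begin{equation}\label{ascent}
\frac{\rmd}{\rmd t}\cP_{\ell,r}(q_t)=\frac{p-1}2\ip{\ell q_t^{p-2}d}{S(q_t)-q_t}\ge0 .
\end{equation}
If $d\preceq0$, both factors change sign and the conclusion is the same. In either case the iterates of $q$ are monotone and do not decrease $\cP_{\ell,r}$. By compactness they converge, and the limit is a fixed point. Starting from $q=0$ shows that fixed points exist. Attainment and upper semicontinuity follow from compactness and continuity.

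For~\eqref{subgradient}, note that $S_{\ell+hc,r+hc'}(\mu)$ is $\succeq\mu$ if $h\ge0$ and $\preceq\mu$ if $h\le0$. Hence $V(\ell+hc,r+hc')\ge\cP_{\ell+hc,r+hc'}(\mu)$. Expand the right-hand side using Lemma~\ref{gauss}(a,b) and $T(r+\ell\mu^{p-1})=\mu$.
\end{proof}

\section{Proofs of Theorem~\ref{estimation} and Corollary~\ref{threshold}}

By~\eqref{goal}, the function $V(\ell):=V(\ell,0)$ is Lipschitz, and it is convex in each direction $c\in\K$. In particular $\phi_\RS$ is convex, and for $r=c'=0$ the term $O(h^2)$ in~\eqref{subgradient} can be dropped.

\begin{proof}[Proof of Theorem~\ref{estimation}]
In a finite-dimensional system, the least mean squared error for estimating $f$ is $\E f^2-\hat\gamma_f(0)$~\cite{Personick}. Indeed, no measurement does better by Lemma~\ref{weak}(b), and measuring the Hermitian maximizer at $y=0$ attains this value. For fixed $N$, the error for $B_{N,n}$ tends to $\mmse_N$ as $n\to\infty$. Choose $n_N\to\infty$ so that the error for $B_N=B_{N,n_N}$ is within $1/N$ of $\mmse_N$.

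Fix $c\in\K$ such that $\nu_c$ has full support. Let $\Gamma_{N,\epsilon}$ be the kernel $\gamma_{x_1\cdots x_p}$ of $B_N+\epsilon c$. It suffices to find a maximizer $q_*$ with $\Gamma_{N,0}\to q_*^p$. This gives the limit of $\mmse_N$, and the measurement with $s=0$ on $B_N$ has $\E R^p=\Gamma_{N,0}(0)+O(1/N)$.

For $\epsilon=2^{-j}$, let $\mu_\epsilon$ be a maximizer for $V(\lambda k+\epsilon c)$. Let $q_*$ be a limit point of $\mu_\epsilon$ as $\epsilon\to0$. By continuity it is a maximizer for $V(\lambda k)$. Consider any subsequence along which $\Gamma_{N,\epsilon}\to\Gamma_\epsilon$ for $\epsilon=0$ and all these $\epsilon$.

Let $c'\in\K$ satisfy $\nu_{c'}\le\nu_c$. Compare $\D(B_N+\epsilon c)$ with $\D(B_N+\epsilon c\pm\frac\epsilon2c')$ by Lemma~\ref{gauss}(a,b). Pass to the limit by Lemma~\ref{universality} and~\eqref{goal}, and apply~\eqref{subgradient}. The result is
\[\ip{c'}{\Gamma_{\epsilon/2}}\le\ip{c'}{\mu_\epsilon^p}\le\ip{c'}{\Gamma_{2\epsilon}} .\]
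The kernels $\Gamma_\epsilon$ decrease as $\epsilon\downarrow0$, and the pairings with such $c'$ separate kernels. So their limit is $q_*^p$, and in particular $\Gamma_0\preceq q_*^p$. Also $\ip k{q_*^p}=2p\,\phi_\RS'(\lambda)$, by~\eqref{subgradient} with both signs of $h$.

For the reverse inequality, erase each entry of $B_{N,n}$ independently with probability $h$, the erasures being observed. This is a finite-dimensional noise with kernel $(1-h)k_n$. Restore the erased entries one at a time. For large $N$, every system met on the way can be obtained from $B_N$ by a channel. So~\eqref{entry} and Theorem~\ref{main} give
\[V(\lambda k_n)-V((1-h)\lambda k_n)\le\frac{h\lambda}{2p}\ip{k_n}{\Gamma_0}.\]
Letting $n\to\infty$ and then $h\to0$ yields $\ip k{\Gamma_0}\ge2p\,\phi_\RS'(\lambda)$. Thus $q_*^p-\Gamma_0\succeq0$ and $\ip k{q_*^p-\Gamma_0}=0$, which forces $\Gamma_0=q_*^p$.
\end{proof}

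\begin{proof}[Proof of Corollary~\ref{threshold}]
We first bound $T$ from below. In the scalar problem, write the state of qubit $j$ as $\tau_j+x\delta_j$, and let $O_j=J_{\tau_j}^{-1}(\delta_j)$. Then $\tr\tau_jO_j=0$, and $\tr\delta_jO_j=\hat r(y)/M$ after averaging over the frequency. Use the best multiple of $\sum_jO_j$ as a trial operator in Lemma~\ref{weak}(b). Since the prior is centered, this gives
\[\widehat{T(r)}(y)\ge\frac{v^2\hat r(y)^2}{\hat r(y)+v\cosh(y/2)\,\hat r(y)^2},\qquad\text{hence}\qquad T(r)\succeq\frac{v^2\,r}{1+v\,\m(r)} .\]

For $L>0$ let $g(\omega)=\cos(\frac{\pi\omega}{2L})\mathbf 1_{|\omega|\le L}$ and $q(s)=\int g(\omega)e^{\ii\omega s}\,\rmd\omega\in\K$. For $|\omega|\le L$ we have $\frac12[g(\cdot+\omega)+g(\cdot-\omega)]\ge g(\omega)\,g$. It follows that $kq\succeq a_Lq$, where
\[a_L=\int g(\omega)\sech(\omega/2)\,\nu_k(\rmd\omega)\longrightarrow k(0)\qquad(L\to\infty).\]
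If $\lambda v^2k(0)>1$, choose $L$ with $\lambda v^2a_L>1$. There is then $b>1$ such that $T(\lambda k\epsilon q)\succeq b\epsilon q$ for all small $\epsilon>0$. As in~\eqref{ascent}, $F(\lambda,\epsilon q)$ is strictly increasing for small $\epsilon$, and it vanishes at $\epsilon=0$. Lemma~\ref{fixed} gives $\phi_\RS(\lambda)\ge F(\lambda,\epsilon q)>0$.

For the converse, we use the inequality $D(\rho\|\rho_0)\le\log\tr(\rho\rho_0^{-1/2}\rho\rho_0^{-1/2})$, which is a case of the monotonicity of the sandwiched R\'enyi divergence in its order~\cite{MDSFT}. Apply it to the qubits defining $G_N(\lambda k,0)$, and use Jensen's inequality for the frequencies. With $x,x'$ independent and uniform on $\{-1,1\}^N$,
\[NG_N(\lambda k,0)\le\log\E\exp\Big(\frac{\lambda k(0)}N\sum_{i<j}x_ix_jx_i'x_j'\Big)\le\log\E\exp\Big(\frac{\lambda k(0)}{2N}(x\cdot x')^2\Big).\]
If $\lambda k(0)<1$, the right-hand side is at most $-\frac12\log(1-\lambda k(0))$. So $\phi_\RS(\lambda)=0$, and by continuity this also holds when $\lambda k(0)=1$.
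\end{proof}

\begin{small}
\begin{thebibliography}{99}
\bibitem{ASS} M.~Aizenman, R.~Sims and S.~L.~Starr. Extended variational principle for the Sherrington--Kirkpatrick spin-glass model. \emph{Phys. Rev. B} 68, 2003.
\bibitem{BDM} J.~Barbier, M.~Dia, N.~Macris, F.~Krzakala, T.~Lesieur and L.~Zdeborov\'a. Mutual information for symmetric rank-one matrix estimation: A proof of the replica formula. \emph{NIPS}, 2016.
\bibitem{BKR} J.~Barbier, J.~Ko and A.~A.~Rahman. A multiscale cavity method for sublinear-rank symmetric matrix factorization. arXiv:2403.07189.
\bibitem{BM} J.~Barbier and N.~Macris. The adaptive interpolation method: a simple scheme to prove replica formulas in Bayesian inference. \emph{Probab. Theory Related Fields} 174, 2019.
\bibitem{BMP} S.~Brandsen, A.~Mandal and H.~D.~Pfister. Belief propagation with quantum messages for symmetric classical-quantum channels. arXiv:2207.04984.
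\bibitem{CMX} H.-B.~Chen, J.-C.~Mourrat and J.~Xia. Statistical inference of finite-rank tensors. \emph{Ann. H. Lebesgue} 5, 2022.
\bibitem{CGHQ} S.~Chen, W.~Gong, J.~Haferkamp and Y.~Quek. Information-computation gaps in quantum learning via low-degree likelihood. arXiv:2505.22743.
\bibitem{CKPZ} A.~Coja-Oghlan, F.~Krzakala, W.~Perkins and L.~Zdeborov\'a. Information-theoretic thresholds from the cavity method. \emph{Adv. Math.} 333, 2018.
\bibitem{DMTL} G.~De Palma, M.~Marvian, D.~Trevisan and S.~Lloyd. The quantum Wasserstein distance of order 1. \emph{IEEE Trans. Inform. Theory} 67, 2021.
\bibitem{DAM} Y.~Deshpande, E.~Abbe and A.~Montanari. Asymptotic mutual information for the balanced binary stochastic block model. \emph{Inf. Inference} 6, 2017.
\bibitem{DM} T.~Dominguez and J.-C.~Mourrat. Mutual information for the sparse stochastic block model. \emph{Ann. Probab.} 52, 2024.
\bibitem{EK} A.~El Alaoui and F.~Krzakala. Estimation in the spiked Wigner model: A short proof of the replica formula. \emph{IEEE ISIT}, 2018.
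\bibitem{GK} M.~Gu\c t\u a and J.~Kahn. Local asymptotic normality for qubit states. \emph{Phys. Rev. A} 73, 2006.
\bibitem{HW} P.~Hausladen and W.~K.~Wootters. A `pretty good' measurement for distinguishing quantum states. \emph{J. Modern Opt.} 41, 1994.
\bibitem{JRSWW} M.~Junge, R.~Renner, D.~Sutter, M.~M.~Wilde and A.~Winter. Universal recovery maps and approximate sufficiency of quantum relative entropy. \emph{Ann. Henri Poincar\'e} 19, 2018. arXiv:1509.07127.
\bibitem{KXZ} F.~Krzakala, J.~Xu and L.~Zdeborov\'a. Mutual information in rank-one matrix estimation. \emph{IEEE ITW}, 2016.
\bibitem{KYMP} S.~Kumar, A.~J.~Young, N.~Macris and H.~D.~Pfister. Threshold saturation for spatially coupled LDPC and LDGM codes on BMS channels. \emph{IEEE Trans. Inform. Theory} 60, 2014.
\bibitem{LM} M.~Lelarge and L.~Miolane. Fundamental limits of symmetric low-rank matrix estimation. \emph{Probab. Theory Related Fields} 173, 2019.
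\bibitem{LKZ} T.~Lesieur, F.~Krzakala and L.~Zdeborov\'a. MMSE of probabilistic low-rank matrix estimation: Universality with respect to the output channel. \emph{Allerton Conference}, 2015.
\bibitem{LMLKZ} T.~Lesieur, L.~Miolane, M.~Lelarge, F.~Krzakala and L.~Zdeborov\'a. Statistical and computational phase transitions in spiked tensor estimation. \emph{IEEE ISIT}, 2017.
\bibitem{Mon} A.~Montanari. Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.} 19, 2008.
\bibitem{MDSFT} M.~M\"uller-Lennert, F.~Dupuis, O.~Szehr, S.~Fehr and M.~Tomamichel. On quantum R\'enyi entropies: A new generalization and some properties. \emph{J. Math. Phys.} 54, 2013.
\bibitem{Personick} S.~Personick. Application of quantum estimation theory to analog communication over quantum channels. \emph{IEEE Trans. Inform. Theory} 17, 1971.
\bibitem{Petz} D.~Petz. Monotone metrics on matrix spaces. \emph{Linear Algebra Appl.} 244, 1996.
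\bibitem{PTS} Point-to-set correlations and masked diffusions. Preprint, arXiv:2612.06473.
\bibitem{Renes} J.~M.~Renes. Belief propagation decoding of quantum channels by passing quantum messages. \emph{New J. Phys.} 19, 2017.
\bibitem{ZR} W.~Zou and G.~Reeves. Free energy universality in tensor estimation via generic chaining. arXiv:2605.30636.
\end{thebibliography}
\end{small}

\end{document}
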